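\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\gnp}{\mathcal{G}_{n,p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\cproof}{\medskip\noindent\textit{Proof.} }
\newcommand{\cend}{\hfill$\triangle$\medskip}

\begin{document}
\title[CONNECTIVITY AND CLASS 0 GRAPHS]{The Connectivity That Forces a Graph to Be Class 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \textit{Class~$0$} when its pebbling number equals its order.
Let $k(d)$ be the smallest connectivity that forces every graph of diameter
at most $d$ to be Class~0. Clarke, Hochberg and Hurlbert proved that
$k(d)=\Omega(2^d/d)$, and Czygrinow, Hurlbert, Kierstead and Trotter proved
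that $k(d)\le 2^{2d+3}$. We show that $k(d)=\Theta(2^d/d)$. More precisely,
$(8-o(1))2^d/d\le k(d)\le 100\cdot 2^d/d$ for large $d$. We also show that
the random graph threshold for Class~0 is $\Theta(\lg n/n)$.
\end{abstract}
\maketitle

% =============================================================
\section{Introduction}\label{s:intro}
% =============================================================
Let $\bfG=(V,E)$ be a finite simple graph. A \textit{pebbling} $\phi$ places
$\phi(v)\ge0$ pebbles on each vertex $v$, and its \textit{size} is the total
number of pebbles. A \textit{move} takes two pebbles off a vertex and puts
one on a neighbor. We say that $\phi$ \textit{reaches} a vertex $r$ if some
sequence of moves, possibly empty, leaves a pebble on $r$. The
\textit{pebbling number} $f(\bfG)$ is the least $p$ such that every pebbling
of size $p$ reaches every vertex. One pebble on each vertex other than $r$
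allows no move, so $f(\bfG)\ge|V|$. When equality holds, $\bfG$ is
\textit{Class~$0$}. We write $\lg$ for the logarithm to base~2.

Let $k(d)$ be the least positive integer $k$ such that every $k$-connected
graph of diameter at most $d$ is Class~0. Clarke, Hochberg and
Hurlbert~\cite{CHH} conjectured that $k(d)$ is finite and proved that
$k(2)=3$. They also obtained $k(d)=\Omega(2^d/d)$ by blowing up a path, as in
the next example.

\begin{example}\label{e:path}
In a path with $d\ge2$ edges, replace each interior vertex by a clique of
size $k$, and replace each edge by a complete join. The result is
$k$-connected and has diameter $d$. A pile of $2^d-1$ pebbles at one end does
not reach the other, so the graph is not Class~0 when $(d-1)k+2<2^d$.
\end{example}

Czygrinow, Hurlbert, Kierstead and Trotter~\cite{CHKT} proved the conjecture
with the bound $k(d)\le2^{2d+3}$. Hurlbert~\cite{H} predicted that the truth
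is below $2^d$, and the problem of lowering the bound was raised again in
\cite[Question~16]{CHHM} and in~\cite{AH}. As far as we know, neither bound
has since been improved.

In Section~\ref{s:proof} we prove that $k(d)\le2^{d+5}$ for every $d$, and
that $k(d)\le\lceil100\cdot2^d/d\rceil$ for large $d$. Hence
\[
k(d)=\Theta(2^d/d),
\]
and Example~\ref{e:path} has the correct order of magnitude. It does not have
the correct constant: in Section~\ref{s:lower} we improve it by a factor of
$8-o(1)$. The exact constant remains open. In Section~\ref{s:thresh} we
determine the Class~0 threshold for random graphs, which was bounded
in~\cite{CHKT} and asked for in~\cite{H}.

From~\cite{CHKT} we take the division of the vertices into zeroes, units and
bigs, the splitting of a big vertex into copies, and the plan of using
Menger's theorem to compare the number of paths with the number of zeroes.
Claim~1 below is a form of Pym's linkage theorem~\cite{P}, whose connection
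with stable matchings is explained by Fleiner~\cite{F}. The use of dual
variables as lengths in Claim~3 is in the spirit of region
growing~\cite{GVY}.

% =============================================================
\section{The Principal Result}\label{s:proof}
% =============================================================
\begin{theorem}\label{t:main}
There is a constant $d_0$ with the following property. Let $\bfG=(V,E)$ be a
$k$-connected graph of diameter at most $d$, where either
\begin{enumerate}
\item[(a)] $k=2^{d+5}$, or
\item[(b)] $d\ge d_0$ and $k=\lceil100\cdot2^d/d\rceil$.
\end{enumerate}
Then $\bfG$ is Class~$0$.
\end{theorem}

For (a), we collect $2^d$ pebbles on one vertex. For (b), we first gather the
pebbles into piles, and then mark about $d/3$ stations on a shortest path
from each pile to the target. Every station has $k$ routes to empty vertices.
There are too few empty vertices to keep these routes apart, so some station
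can be supplied from many others. The number of stations per pile accounts
for the saving of a factor $d$.

\begin{proof}
Complete graphs are Class~0, so let $d\ge2$. Suppose that a pebbling $\phi$
of size $|V|$ does not reach a vertex $r$. Then $\phi(r)=0$.

We first arrange that no vertex has more than two pebbles. Replace each
vertex $v$ with $\phi(v)\ge3$ by a clique of $\lceil\phi(v)/2\rceil$ copies,
joining copies of adjacent vertices. Give two pebbles to
$\lfloor\phi(v)/2\rfloor$ of the copies, and one to the remaining copy if
there is one. The new graph is $k$-connected, and all its vertices are within
distance $d$ of $r$. The new pebbling does not reach $r$, since moves in the
new graph can be imitated in the old one, ignoring moves between copies of
the same vertex.

From now on $\bfG=(V,E)$ denotes the new graph, and $Z$, $U$ and $B$ denote
its sets of vertices with $0$, $1$ and $2$ pebbles. In terms of the original
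pebbling, whose size was the original number of vertices,
\begin{equation}\label{e:count}
|Z|=\sum_{\phi(v)\ge2}(\phi(v)-1)\le2\sum_v\lfloor\phi(v)/2\rfloor=2|B|.
\end{equation}
In particular, $B\ne\emptyset$.

For $X\subseteq V\setminus Z$, an \textit{$X$-link} from $x$ to $y$ is a walk
$x,u_1,\dots,u_p,y$, where $p\ge0$ and the $u_i$ are distinct vertices of
$X$. Its \textit{interior} is the path $u_1,\dots,u_p$, which may be empty.
Links are \textit{independent} if their interiors are pairwise disjoint. By
\textit{sliding} along a link, we deliver one pebble to $y$ at the cost of
two pebbles at $x$ and one at each $u_i$.

If $|Z|\le k$, then deleting $Z\setminus\{r\}$ leaves a connected graph, and
we can slide from $B$ to $r$. Thus $|Z|>k$. The fan form of Menger's theorem
now gives the following.
\begin{enumerate}
\item[$(*)$] If $Z\subseteq W\subseteq V$, then every vertex $x$ has $k$
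independent $(V\setminus W)$-links to $k$ distinct vertices of
$W\setminus\{x\}$.
\end{enumerate}

Our first claim resolves collisions between two systems of paths. If $v$ lies
on two directed paths $P$ and $Q$, their \textit{splice} at $v$ follows $P$
up to $v$ and then follows $Q$ to its end.

\claim{1}
Let each of $\cP$ and $\cQ$ be a family of pairwise disjoint directed paths.
We can match some members of $\cP$ with members of $\cQ$, and splice each
matched pair at a common vertex, so that the splices and the unmatched
members of both families are pairwise disjoint paths.

\cproof
Form a bipartite multigraph on $\cP$ and $\cQ$ with one edge $PQ$ for each
vertex common to $P$ and $Q$. Let members of $\cP$ prefer their earlier
vertices, and members of $\cQ$ their later vertices. The algorithm of Gale
and Shapley~\cite{GS}, which is unaffected by parallel edges, gives a stable
matching: every edge outside the matching has an end that is matched by an
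edge it prefers. Splice at the vertices corresponding to the matching edges.
Any other vertex common to some $P$ and $Q$ lies after the splicing vertex of
$P$ or before that of $Q$, so it is dropped from at least one of them.
\cend

Let $x_1,\dots,x_N$ be a sequence of vertices, with repetitions allowed. A
\textit{feeder} for $x_j$ is either
\begin{enumerate}
\item a link from some $x_a$ to $x_j$, or
\item three links, going from $x_a$ to $w$, from $x_{a'}$ to $w$, and from
$w$ to $x_j$, for some vertex $w$ and indices $a\ne a'$.
\end{enumerate}
Its \textit{sources} are the index $a$ in the first case, and the indices $a$
and $a'$ in the second. A feeder with independent links delivers one pebble
to $x_j$ if two pebbles are provided for each source.

\claim{2}
Let $X\subseteq V\setminus Z$ and $W\subseteq V\setminus X$, and let
$N>2|W|$. Suppose that each of $x_1,\dots,x_N$ has $h$ independent $X$-links
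to $h$ distinct vertices of $W$. Then for some $j$ there are at least $h/2$
feeders for $x_j$, made of $X$-links, such that all their links are
independent and all their sources are distinct and less than $j$.

\cproof
Form a network whose nodes are the indices $1,\dots,N$ and the vertices of
$X\cup W$. Direct arcs from each index $a$ to the neighbors of $x_a$ in
$X\cup W$, and from each vertex of $X$ to its neighbors in $X\cup W$. Nodes
in $W$ have capacity~2, and all other nodes have capacity~1. The paths from
$a$ to $W$ correspond to the $X$-links from $x_a$ to $W$.

Since $N>2|W|$, there is a least $j$ such that the indices $1,\dots,j$ cannot
all be routed to $W$ within these capacities. Let $P_1,\dots,P_{j-1}$ route
the first $j-1$ indices. By the max-flow min-cut theorem, some set $S$ of
nodes of total capacity $j-1$ meets every path from $\{1,\dots,j\}$ to $W$.
Therefore each $P_a$ contains exactly one node of $S$, and these paths fill
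every node of $S$ to capacity. In particular, $j\notin S$.

Let $Q_1,\dots,Q_h$ be the given links from $x_j$, reversed, so that $Q_i$
goes from $w_i\in W$ to $x_j$. For each $i$, choose $c_i\in S$ that is either
$w_i$ or an interior vertex of $Q_i$. The $c_i$ are distinct. Apply Claim~1
to the interiors of the $P_a$ and the interiors of the $Q_i$, and suppose
that $\mu$ pairs are matched. Each splice gives a feeder of the first kind.

Call $i$ \textit{spoiled} if $Q_i$ is matched or some $P_a$ containing $c_i$
is matched. At most $2\mu$ values of $i$ are spoiled. If $i$ is not spoiled,
then $c_i\notin X$, since otherwise two unmatched interiors would meet at
$c_i$. Hence $c_i=w_i$, and the two paths $P_a$ ending at $w_i$ form a feeder
of the second kind with $Q_i$. Altogether we obtain at least
$\mu+\max\{0,h-2\mu\}\ge h/2$ feeders with the required properties.
\cend

We can now settle case (a). By $(*)$, fix $k$ independent $U$-links from each
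$b\in B$ to distinct vertices of $Z\cup B$. Put each vertex of $Z\cup B$ into
a set $W$ independently with probability $1/8$. Call $b$ \textit{good} if at
least $k/16$ of its links end in $W$. By Chebyshev's inequality, this fails
with probability at most $28/k<1/4$. By~\eqref{e:count}, the expectation of
$2|W|$ is at most $3|B|/4$. So for some $W$ there are more than $2|W|$ good
vertices. Apply Claim~2 to a list of them without repetitions, taking $X=U$
and $h=k/16=2^{d+1}$. The feeders put $2^d$ pebbles on one vertex, and from
there we reach $r$. This is a contradiction.

\medskip
For the rest of the proof we are in case (b). We assume that $d$ is large,
and all $o(1)$ terms depend only on $d$. Set
\[
L=\lfloor k^{1/3}\rfloor\qquad\text{and}\qquad M=\lfloor L/d^2\rfloor,
\]
so that $\lg M=(1/3-o(1))d$. A \textit{bundle} is a family of $M$ $U$-links
ending at a common vertex, called its \textit{center}.

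\claim{3}
There are at least $(1-15/d)|B|/M$ bundles whose links, taken all together,
are independent and start at distinct vertices of $B$.

\cproof
Let $W=Z\cup B$, so that $|W|\le3|B|$. Give a variable $\xi_P\ge0$ to each
$U$-link $P$ from a vertex $b\in B$ to a vertex $w\in W\setminus\{b\}$. Write
$\xi(b,w)$ for the sum of the variables of links from $b$ to $w$, and put
$\xi(b)=\sum_w\xi(b,w)$. Maximize $\sum_P\xi_P$ subject to
\[
\sum_{P\ni u}\xi_P\le1\quad(u\in U),\qquad \xi(b,w)\le1,\qquad \xi(b)\le L.
\]
Fix an optimal solution $\xi$. Let $y_u,\beta_{bw},\alpha_b\ge0$ be optimal
dual variables for the three kinds of constraint. Call the sum of $y_u$ over
the interior of $P$ the \textit{weight} $y(P)$. By duality,
\[
\sum_{u\in U}y_u\le L|B|,\qquad\text{and}\qquad
y(P)+\beta_{bw}+\alpha_b\ge1\quad\text{for every $P$ from $b$ to $w$.}
\]

Let $B_1=\{b\in B:\xi(b)=L\}$ and $B_2=B\setminus B_1$. For $b\in B_2$, say
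that $w\in W\setminus\{b\}$ is \textit{near} $b$ if some $U$-link from $b$ to
$w$ has weight less than~1. Complementary slackness gives $\alpha_b=0$, so a
near vertex has $\beta_{bw}>0$, and hence $\xi(b,w)=1$. Thus fewer than $L$
vertices are near $b$.

By $(*)$, each $b\in B_2$ therefore has at least $k-L\ge k/2$ independent
$U$-links of weight at least~1. In each of them, take the shortest initial
segment of the interior that has weight at least $1/2$, and call it a
\textit{stem} of $b$. All vertices of a stem except the last are
\textit{inner}. If $u$ is an inner vertex of stems of distinct $b,b'\in B_2$,
then the two stems contain the interior of a link from $b$ to $b'$ of weight
less than~1, so $b'$ is near $b$. Consequently each $u\in U$ is an inner
vertex of at most $L$ stems.

Let $\theta=8dL/k$, and note that $\theta<1$. Form a random set $A$ by
independently including each $w\in W$ with probability $d/L$ and each
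$u\in U$ with probability $\min\{1,\theta y_u\}$. Since $L^3\le k$,
\[
\mathbb{E}|A|\le 3d|B|/L+\theta L|B|\le 11d|B|/L.
\]

For $b\in B_1$, let $F_b=\sum_{w\in A\cap W}\xi(b,w)$, and call $b$
\textit{served} if $F_b\ge2$. The mean of $F_b$ is $d$. For $b\in B_2$, let
$F_b$ count the stems of $b$ that meet $A$, and call $b$ \textit{served} if
$F_b\ge2L$. Each stem meets $A$ with probability at least
$1-e^{-\theta/2}\ge\theta/4$, so here the mean of $F_b$ is at least $dL$. In
both cases $F_b$ is a sum of independent variables with values in $[0,1]$.
By Chebyshev's inequality, $b$ is unserved with probability at most $4/d$.
We may therefore fix $A$ so that
\begin{equation}\label{e:loss}
\#\{\text{unserved vertices}\}+M|A|
\le\Bigl(\frac4d+\frac{11dM}{L}\Bigr)|B|\le\frac{15|B|}{d}.
\end{equation}

We send one unit of flow from each served vertex to $A$. From $b\in B_1$,
send $\xi_P/F_b$ along each link $P$ from $b$ to $A\cap W$. From $b\in B_2$,
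send $1/F_b$ along each stem that meets $A$, stopping at its first vertex in
$A$. The flow from $B_1$ passing through any $u\in U$ is at most $1/2$, and
that from $B_2$ is at most $L/(2L)=1/2$. So this is a feasible flow in the
network with a node of capacity~1 for each $u\in U$ and a separate sink of
unlimited capacity for each vertex of $A$. By the integrality theorem for
flows, there are independent $U$-links to $A$, one from each served vertex.
Group the links ending at each vertex of $A$ into bundles, discarding fewer
than $M$ of them. The claim follows from~\eqref{e:loss}.
\cend

Fix these bundles, and set
\[
s=\lceil3\lg d\rceil,\qquad I=\{s,s+1,\dots,\lfloor\lg M\rfloor-s\},\qquad
m=\lceil12.1M/d\rceil.
\]
Note that $|I|=(1/3-o(1))d$. For each bundle $C$, choose a shortest path from
its center to $r$. For $i\in I$, let the station $v(C,i)$ be the vertex $i$
steps along this path, or $r$ if the path is shorter than that. Then $v(C,i)$
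is within distance $i$ of the center and within distance $d-i$ of $r$.

List $m$ copies of $v(C,i)$ for every pair $(C,i)$, in nondecreasing order of
$i$. Call $(C,i)$ the \textit{type} of the corresponding $m$ indices. By
Claim~3 and~\eqref{e:count}, the length of the list is at least
\[
\Bigl(1-\frac{15}d\Bigr)\frac{|Z|}{2M}\,|I|\,m
=\Bigl(\frac{12.1}{6}-o(1)\Bigr)|Z|>2|Z|.
\]
By $(*)$, Claim~2 applies with $X=U\cup B$, $W=Z$ and $h=k$. It gives an
index $j$, say of type $(C^*,\ell)$, and at least $k/2$ feeders for $x_j$.
Because of the order of the list, every source has a type $(C,i)$ with
$i\le\ell$. Put
\[
q=2^{d-\ell}\qquad\text{and}\qquad
t=\lfloor(1-1/d)M2^{-\ell-2}\rfloor.
\]
It suffices to bring $q$ pebbles to $x_j$. Since $\ell\in I$, we have
$2^\ell\ge d^3$ and $M2^{-\ell}\ge d^3$. Both $q$ and $t$ tend to infinity
with $d$, and $t=(1-o(1))M2^{-\ell-2}$.

\claim{4}
We can choose $\lceil1.01q\rceil$ of the feeders so that no type occurs more
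than $t$ times among their sources.

\cproof
Keep each feeder independently with probability $\rho=0.99t/m<1$. Then
discard every kept feeder having a source whose type occurs more than $t$
times among the sources of kept feeders.

Condition on a given feeder being kept, and consider the type of one of its
at most two sources. The number of sources of this type in the other kept
feeders is a sum of independent variables with values in $\{0,1,2\}$. It has
mean at most $0.99t$ and variance at most $2t$, so it exceeds $t-2$ with
probability $o(1)$. The expected number of surviving feeders is therefore at
least
\[
(1-o(1))\frac{\rho k}{2}\ge
(1-o(1))\,\frac{0.99\,d\,2^{-\ell}}{4\cdot12.1}\cdot\frac{50\cdot2^d}{d}
=\Bigl(\frac{49.5}{48.4}-o(1)\Bigr)q>1.02q .
\]
\cend

It remains to deal with collisions between bundles and feeders. Let $\cP$
consist of the links in the bundles, each with its last vertex deleted. These
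are disjoint paths in $U\cup B$, each starting in $B$. Let $\cQ$ consist of
the interiors of the links in the chosen feeders. These are at most $4q$
disjoint paths in $U\cup B$. Apply Claim~1 to $\cP$ and $\cQ$.

Call a bundle \textit{damaged} if more than $M/d$ of its paths are matched,
and discard each chosen feeder with a source whose type belongs to a damaged
bundle. There are at most $4qd/M$ damaged bundles, and each accounts for at
most $t|I|\le Md2^{-\ell-2}$ feeders. Hence at most $qd^22^{-\ell}\le q/d$
feeders are discarded, and at least $q$ remain.

We now move in three rounds. Pebbles that were on the graph at the start are
called \textit{old}, and pebbles produced by moves are called \textit{new}.

First, slide along all unmatched links of the bundles. The center of each
undamaged bundle $C$ receives at least $(1-1/d)M$ new pebbles from $C$.

Second, use these new pebbles alone to put $2t$ pebbles on each $v(C,i)$ with
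$s\le i\le\ell$. This is possible because
\[
\sum_{i=s}^{\ell}2t\cdot2^i<t2^{\ell+2}\le(1-1/d)M.
\]
By Claim~4, every source of a remaining feeder now has two new pebbles of its
own.

Third, run through the links of each remaining feeder in order, delivering
one pebble to the end of each. If the interior of the link is unmatched,
slide along it, starting with two new pebbles. If it is matched, use its
splice instead. The splice starts in $B$, lies in $U\cup B$, and finishes at
a neighbor of the end of the link, so its old pebbles suffice.

By Claim~1, the paths whose old pebbles we have used are pairwise disjoint.
Thus all these moves are legal, and they bring at least $q=2^{d-\ell}$
pebbles to $x_j$. As $x_j$ is within distance $d-\ell$ of $r$, we reach $r$.
This contradiction finishes the proof.
\end{proof}

% =============================================================
\section{The Lower Bound}\label{s:lower}
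% =============================================================
In Example~\ref{e:path}, the cliques lie on shortest paths from the pile to
the target. We do better by moving them to the side, so that almost all
pebbles must make a detour of three steps before they can be combined.

\begin{theorem}\label{t:lower}
For every $c<8$ and all sufficiently large $d$, we have $k(d)>c2^d/d$.
\end{theorem}

\begin{proof}
We may assume that $c>0$. Fix an integer $s$ so large that
\begin{equation}\label{e:s}
c<\frac{1-(2s+1)2^{-s}}{1/8+2^{1-s}}.
\end{equation}
Let $d$ be large, and put $k=\lfloor c2^d/d\rfloor$ and $g=d-2s$. Let $T$ be
the largest multiple of $4^s$ with $T(1/8+2^{1-s})<2^d$. We build a graph
from a vertex $r$ of \textit{height}~0 and the following parts, in which the
subscript $h$ gives the height. All joins are complete.
\begin{enumerate}
\item The \textit{spine} consists of cliques $H_1,\dots,H_d$ of size $k$,
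with consecutive cliques joined.
\item There are $2^s$ \textit{branches}. Branch $j$ consists of cliques
$W_{j,1},\dots,W_{j,d}$, with consecutive cliques joined. The clique
$W_{j,h}$ has size 1 for $h\le g$ and size $k$ for $h>g$. For $h<d$, it is
joined to $H_{h+1}$.
\item Each branch $j$ has $T/4^s$ \textit{twigs}. A twig is a path
$p_d,p_{d-1},\dots,p_g$. Its top $p_d$ is joined to $W_{j,d}$, each other
$p_h$ is joined to $W_{j,h+1}$, and $p_g$ is also joined to $W_{j,g-1}$.
\item The vertices of height 1 are made into a clique $K$, which is joined
to $r$.
\end{enumerate}
The number of vertices is at most
\[
1+dk+2^s(d+2sk)+(2s+1)2^{-s}T=(c+o(1))2^d+(2s+1)2^{-s}T.
\]
By~\eqref{e:s}, this is at most $T$ for large $d$.

The graph is $k$-connected. After fewer than $k$ vertices are deleted, every
clique of size $k$ retains a vertex, so the spine stays connected. The vertex
$r$ and the branch vertices below height $d$ keep neighbors in the spine.
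Each vertex of $W_{j,d}$ keeps a neighbor in $W_{j,d-1}$, and each twig
vertex keeps a neighbor in its branch.

Next we check the diameter. Every vertex other than $r$ has a neighbor one
level lower, so every vertex is within distance $d$ of each vertex of
$K\cup\{r\}$. Given two vertices of heights $h_1\ge h_2\ge2$, descend from
both to height $h=\min\{h_2,g-1\}$. There they have a common neighbor in
$H_{h+1}$. The resulting walk has length at most $d$ if $h=h_2$, and at most
$4s+4\le d$ otherwise.

Let $\phi$ place $2^s$ pebbles on the top of each twig, so that $\phi$ has
size $T$. It suffices to show that $\phi$ does not reach $r$. Suppose that it
does. Stop the sequence of moves at the first moment when some $v^*\in K$
holds two pebbles. No move so far has started in $K$.

Call a twig \textit{open} if some move has started at its vertex $p_g$. Give
a pebble at height $h$ the weight $\min\{1,2^{g-h}\}$. The total weight is
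initially $T4^{-s}$ and never increases, and each move from height $g$ lowers
it by at least~1. So at most $T4^{-s}$ twigs are open, and together they
started with at most $T2^{-s}$ pebbles.

Let $\delta(v)$ be the distance from $v$ to $v^*$, possibly infinite, in the
digraph of the moves made. None of these moves increases the sum of
$2^{-\delta(v)}$ over the positions $v$ of the pebbles. Hence
$\sum_v\phi(v)2^{-\delta(v)}\ge2$.

The top of every twig has $\delta\ge d-1$. Now consider a twig that is not
open and whose branch does not contain $v^*$. A directed path from its top to
$v^*$ must leave the twig by a step that does not descend. It must later
leave the union of the branch and its twigs. Since no move starts in $K$, it
can do so only by an ascending step to the spine. These two steps add at
least $1+2$ to its length, so this top has $\delta\ge d+2$. The twigs of any
one branch start with $T2^{-s}$ pebbles. Therefore
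\[
2\le 2^{1-d}\Bigl(\frac T8+T2^{-s}+T2^{-s}\Bigr)<2,
\]
which is absurd.
\end{proof}

We have not optimized the constant 100 in Theorem~\ref{t:main}. We do not
know whether $d\,k(d)/2^d$ tends to 8, or whether it converges at all.

% =============================================================
\section{Threshold}\label{s:thresh}
% =============================================================
Let $\gnp$ be the random graph on $n$ vertices with edge probability $p$. Let
$th(\text{Class }0)$ be the set of functions $t(n)$ such that the probability
that $\gnp$ is Class~0 tends to 1 when $p/t\to\infty$, and to 0 when
$p/t\to0$. In~\cite{CHKT}, the bound on $k(d)$ was used to show that the
threshold is $o((n\lg n)^{1/d}/n)$ for every fixed $d$. A Class~0 graph is
connected, so the threshold is $\Omega(\lg n/n)$ by~\cite{ER}. We show that
this lower bound is the truth. The proof uses expansion in place of
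Theorem~\ref{t:main}.

\begin{theorem}\label{t:thresh}
There is a constant $c$ such that, if $p\ge c\ln n/n$, then $\gnp$ is
Class~$0$ with probability tending to~$1$. Thus
$th(\text{\rm Class }0)=\Theta(\lg n/n)$.
\end{theorem}

\begin{proof}
Let $K=2^{101}$ and $c=K(K+2)$. Write $N[S]$ for the set consisting of $S$
and its neighbors. With probability tending to 1, every vertex set $S$
satisfies
\begin{equation}\label{e:exp}
|N[S]|\ge\min\{K|S|,(1-1/K)n\}.
\end{equation}
Indeed, a union bound over the choices of $S$ and $N[S]$ shows that the
probability of failure is at most
$\sum_{a\ge1}(n^{K+1}e^{-pn/K})^a=o(1)$. We prove that, for large $n$, every
graph satisfying~\eqref{e:exp} is Class~0. Note that in such a graph any two
sets of more than $n/K$ vertices are within distance~1 of each other.

Let $\phi$ have size $n$, and suppose that it does not reach $r$. We begin
with the standard device of deleting a maximal set that fails to expand.

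\claim{5}
For every set $Y$ with $|Y|\le n/2$, there is a set $Y'$ with
$|Y'|\le2|Y|/K$ such that $|N[S]\setminus(Y\cup Y')|\ge5|S|$ whenever
$S\cap Y'=\emptyset$ and $|S|\le n/K$.

\cproof
Call $R$ \textit{thin} if $|R|\le2n/K$ and $|N[R]\setminus Y|\le5|R|$.
By~\eqref{e:exp}, a thin set satisfies $K|R|\le|Y|+5|R|$, so
$|R|\le2|Y|/K\le n/K$. Let $Y'$ be a maximal thin set. If $S$ violated the
claim, then $Y'\cup S$ would be a larger thin set.
\cend

Given such a set $Y$, put $Y_0=Y$, $Y_{i+1}=Y_i'$ and
$C=V\setminus(Y_0\cup Y_1)$. Let $j\ge1$ be least with $Y_j=\emptyset$. Then
$2^j\le2\max\{1,|Y|\}^{0.01}$. By Claim~5 and Hall's theorem, if $S$ avoids
$Y_i$ and $|S|\le n/K$, we can assign to each $v\in S$ two vertices of
$N[v]\setminus(Y_{i-1}\cup Y_i)$, with no vertex assigned twice. Iterating
this gives the following.
\begin{enumerate}
\item[$(**)$] If $i\ge1$, $S\cap Y_i=\emptyset$ and $2^i|S|\le n/K$, then
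there are pairwise disjoint sets $D_v\subseteq C$ of size $2^i$, for
$v\in S$. Every vertex of $D_v$ is within distance $i$ of $v$, and two
pebbles on each vertex of $D_v$ suffice to reach $v$.
\end{enumerate}
Let $D$ be the set $D_r$ obtained with $S=\{r\}$ and $i=j$. For a suitable
$Y$, we shall put two pebbles on each vertex of $D$, which is a
contradiction. Let $Z$ be the set of empty vertices, and let $m=|Z|$. Call a
vertex \textit{big} if it has at least two pebbles. The big vertices hold
more than $m$ pebbles.

\medskip\noindent\textit{Case 1: $m>n/2$.}
For some $t\ge1$, the set $A=\{v:2^t\le\phi(v)<2^{t+1}\}$ has more than
$n/4^{t+1}$ elements, since otherwise the big vertices would hold at most
$n/2$ pebbles. By~\eqref{e:exp}, the diameter is at most
$2\lceil\log_Kn\rceil$. As $r$ is not reached, $2^t\le4n^{0.02}$, and so
$|A|\ge n^{0.9}$.

Any set of at least $|A|/8$ vertices has more than $n/K$ vertices within
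distance $\lfloor(t-1)/2\rfloor$, because $K^{t/2}>8\cdot4^{t+1}$. Hence any
two such sets are within distance $t$. Let $\Gamma(S)$ be the set of vertices
of $A$ within distance $t$ of $S$. Then $|S|\ge|A|/8$ implies
$|\Gamma(S)|>7|A|/8$.

Choose $Y$ maximal subject to $|Y|\le|A|/4$ and $|\Gamma(Y)|\le2|Y|$. Then
$|Y|<|A|/8$. By maximality, $|\Gamma(S)|\ge2|S|$ for every $S$ disjoint from
$Y$ with $|S|\le|A|/8$. This applies to all subsets of $D$. By Hall's
theorem, each vertex of $D$ can be given two vertices of $A$ within distance
$t$, with no vertex used twice. Each of these sends it a pebble.

\medskip\noindent\textit{Case 2: $m\le n/2$.}
If $m\le K/2$, then by~\eqref{e:exp} deleting $Z\setminus\{r\}$ leaves a
connected graph, and we can slide a pebble from a big vertex to $r$. So
$m>2^{100}$. Take $Y=Z$. Then $2^j\le m^{0.02}$, and every vertex of $C$ has
a pebble.

We first arrange that $2^{j+2}$ vertices of $C$ are big, while no vertex of
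$C$ is empty. If some vertex has more than $m^{0.1}$ pebbles, then it has
more than $4^{j+2}$, and we use $(**)$ with $i=j+2$ to send single pebbles to
$2^{j+2}$ distinct vertices of $C$.

Otherwise, for each big vertex $b$, let $i(b)\ge1$ be least with
$b\notin Y_{i(b)}$. The big vertices with $i(b)\ge2$ and $\phi(b)<2^{i(b)}$
hold at most $\sum_{i\ge2}2^i(2/K)^{i-1}m<m/2$ pebbles. Among the other big
vertices, at least $m^{0.9}/(2j)\ge2^{j+2}$ share a value $i$ of $i(b)$.
Choose $2^{j+2}$ of them. If $i=1$, they already lie in $C$. If $i\ge2$, they
lie outside $C$, and by $(**)$ they can send pebbles to distinct vertices of
$C$.

Now let $A\subseteq C$ be a set of $2^{j+2}$ big vertices. We seek disjoint
paths in $C$, starting in $A$, with two of them assigned to each $v\in D$ and
ending at neighbors of $v$. Sliding along these paths will complete the
proof. If they do not exist, the max-flow min-cut theorem gives
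$X\subseteq C$ and $D'\subseteq D$, with $|X|<2|D'|\le2^{j+1}$, such that no
path in $C\setminus X$ joins $A$ to a neighbor of $D'$.

Let $R_1$ be the union of the components of the graph induced by
$C\setminus X$ that meet $A$, and let $R_2$ be the union of those that
contain a neighbor of $D'$. We have $|R_1|\ge|A|-|X|>|X|$. By Claim~5, $D'$
has at least $4|D'|$ neighbors in $C$, so $|R_2|>|X|$ as well. Thus, for
$i=1,2$,
\[
|N[R_i]\cap C|\le|R_i|+|X|<2|R_i|,
\]
and Claim~5 forces $|R_i|>n/K$. But then $R_1$ and $R_2$ are within
distance~1, contrary to the choice of $X$.
\end{proof}

\end{document}
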